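\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\maj}{\mathrm{maj}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Naruse hook formulas for mobiles on skew shapes and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park proved a Naruse-type hook-length formula, with a major index $q$-analogue, for a border strip with $d$-complete posets hanging from its cells, and asked about general skew shapes. We answer this question. For every skew shape and arbitrary hanging posets, Park's expression is a lower bound, and we determine when it is exact. Corrected hook-lengths give upper and lower bounds that are exact precisely when the hanging sizes are constant along diagonals. Beyond this case the count is $\#P$-complete, already for a square with single elements hanging from its cells. We also show that Naruse-type formulas are preserved when posets are glued at a suitable element. This gives formulas for all mobile posets, free-standing or not, and for all tree posets with arbitrary labelings.
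\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hook-length formulas for skew shapes}
Computing the number $e(P)$ of linear extensions of a poset is $\#P$-complete \cite{BW}, even in height two or dimension two \cite{DP}. Skew Young diagrams are among the exceptions, and for them Naruse found a positive sum of hook products. Write $[k]_q=1+q+\dots+q^{k-1}$. For a skew shape $\lambda/\mu$ and a function $g$ on the cells of $\lambda$, put
\[
N_q(g):=\sum_{D\in\E(\lambda/\mu)}\ \prod_{u\in\Br(D)}q^{g(u)}\prod_{u\in[\lambda]\setminus D}\frac1{[g(u)]_q}.
\]
Here $\E(\lambda/\mu)$ is the set of excited diagrams and $\Br(D)$ is the support of the broken diagonals of $D$ (see Section~\ref{sec:background}). Let $e_q^{\maj}(P,\omega)$ count the linear extensions of a labeled poset by major index.

\begin{theorem}[Naruse \cite{Nar}, Morales--Pak--Panova \cite{MPP1}]\label{thm:NHLF}
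If $\lambda/\mu$ has $n$ cells and $\omega$ is the reversed Schur labeling, then $e_q^{\maj}([\lambda/\mu],\omega)=[n]_q!\,N_q(h)$, where $h(i,j)=\lambda_i+\lambda_j'-i-j+1$.
\end{theorem}

Naruse and Okada \cite{NO} proved a formula of the same kind for naturally labeled skew $d$-complete posets. It contains the product formula of Peterson and Proctor \cite{Pro}.

\subsection{Mobile posets}
Let $R$ be a finite poset and $\bp$ a finite collection of disjoint finite posets, each assigned to an element of $R$. We form $R(\bp)$ by \emph{hanging} each $H\in\bp$ from its element $v$, so that $v$ covers all maximal elements of $H$. The \emph{load} $p_v$ is the total size of the posets hanging from $v$, and the \emph{mass} of $v$ is $m_v=1+p_v$. For $R=[\lambda/\mu]$ we write $P_{\lambda/\mu}(\bp)$.

We always assume that the labels of the maximal elements of $H$ are either all smaller than $\omega(v)$, in which case $\eps_H=0$, or all larger, in which case $\eps_H=1$. This is no restriction when $H$ has one maximal element, as a connected $d$-complete poset does. Put
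\[
K_{\bp}(q):=\prod_{H\in\bp}q^{\eps_H|H|}\,\frac{e_q^{\maj}(H,\omega)}{[|H|]_q!}.
\]

\begin{theorem}[Park \cite{Park}]\label{thm:Park}
Let $\lambda/\mu$ be a border strip with the reversed Schur labeling, and let $\bp$ consist of naturally labeled connected $d$-complete posets with $\eps_H=0$. If $P=P_{\lambda/\mu}(\bp)$ has $n$ elements, then
\[
e_q^{\maj}(P,\omega)=[n]_q!\,K_{\bp}(q)\,N_q(h'),\qquad h'(i,j):=h(i,j)+\sum_{r\ge i,\ s\ge j}p_{(r,s)}.
\]
\end{theorem}

In this case $K_{\bp}(q)$ is a Peterson--Proctor hook product. The posets in Theorem~\ref{thm:Park} are the \emph{free-standing mobiles} of Garver, Grosser, Matherne and Morales \cite{GGMM}. A general mobile may also have a $d$-complete poset attached above one cell, called the \emph{anchor}. Those authors gave a determinant for every mobile and asked for a Naruse-type formula. Park asked whether the border strip can be replaced by any skew shape, noting that the formula seemed to need adjustment \cite[\S7.3]{Park}. We settle both questions.

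\subsection{Hook formulas for mobiles on skew shapes}
Call a cell of $\lambda/\mu$ \emph{solitary} if no other cell of $\lambda/\mu$ lies on its diagonal. Call the loads \emph{balanced} if they are constant on each diagonal of $\lambda/\mu$. For $u=(i,j)\in[\lambda]$, let $\Pi(u)$ be the set of paths inside $[\lambda/\mu]$ from $(\lambda_j',j)$ to $(i,\lambda_i)$ with north and east steps. Writing $m(\gamma)$ for the total mass of the cells of $\gamma$, define
\[
h^+(u):=\max_{\gamma\in\Pi(u)}m(\gamma),\qquad h^-(u):=\min_{\gamma\in\Pi(u)}m(\gamma).
\]
We will see that $\Pi(u)$ is nonempty for every cell $u$ that occurs in $N_q$.

\begin{theorem}\label{thm:skew}
Let $\lambda/\mu$ be any skew shape with the reversed Schur labeling, let $\bp$ be arbitrary, and let $P=P_{\lambda/\mu}(\bp)$ have $n$ elements. For every $q\in(0,1]$,
\[
N_q(h')\ \le\ N_q(h^+)\ \le\ \frac{e_q^{\maj}(P,\omega)}{[n]_q!\,K_{\bp}(q)}\ \le\ N_q(h^-).
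\]
Moreover, the following hold for each fixed $q\in(0,1]$.
\begin{enumerate}
\item[(a)] Each of the last two inequalities is an equality if and only if the loads are balanced. In that case, with $m_c$ the mass of a cell of content $c$,
\begin{equation}\label{eq:balanced}
e_q^{\maj}(P,\omega)=[n]_q!\,K_{\bp}(q)\,N_q(h^\pm),\qquad h^\pm(i,j)=\sum_{c=j-\lambda_j'}^{\lambda_i-i}m_c .
\end{equation}
\item[(b)] Park's identity $e_q^{\maj}(P,\omega)=[n]_q!\,K_{\bp}(q)\,N_q(h')$ holds if and only if every cell with nonzero load is solitary.
\end{enumerate}
\end{theorem}

Every cell of a border strip is solitary, so Theorem~\ref{thm:skew} contains Theorem~\ref{thm:Park}. Its proof rests on the Hillman--Grassl bijection for skew tableaux of \cite{MPP1}. Identity \eqref{eq:balanced} follows quickly from that bijection, and most of the work goes into the converse statements.

One would like some other choice of hook-lengths to handle all loads. Our second result gives two obstructions.

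\begin{theorem}\label{thm:hard}
Let every hanging poset be a single element.
\begin{enumerate}
\item[(a)] Suppose that $\lambda/\mu$ is connected and is not a border strip. There are no affine-linear functions $g(u)$ of the loads such that $e(P_{\lambda/\mu}(\bp))=n!\sum_{D\in\E(\lambda/\mu)}\prod_{u\in[\lambda]\setminus D}g(u)^{-1}$ for all loads.
\item[(b)] Computing $e(P_\lambda(\bp))$ for square shapes $\lambda$ is $\#P$-complete under polynomial-time Turing reductions. In particular, counting linear extensions is $\#P$-complete for posets with a planar Hasse diagram.
\end{enumerate}
\end{theorem}

In (b) the input is the poset itself, so the loads are given in unary. Unless all of $\#P$ is computable in polynomial time, (b) excludes every efficiently computable formula, including a determinant like that of \cite{GGMM}. As far as we know, the statement about planar posets is also new.

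\subsection{Hook formulas for anchored mobiles and trees}
Our third result replaces the skew shape by a larger class of posets. A \emph{block} is a skew shape with the reversed Schur labeling, or a naturally labeled skew $d$-complete poset. A block is partitioned into color classes, which for a skew shape are the diagonals. Some of its elements are \emph{joints} (Definition~\ref{def:expansion}). These include all solitary cells of a skew shape and all acyclic elements of a $d$-complete poset. A \emph{frame} is a block, or is obtained from two disjoint frames by identifying a joint of one with a joint of the other.

\begin{theorem}\label{thm:frame}
Let $R$ be a frame. The construction of Section~\ref{sec:glue} gives a finite set $\E(R)$ and, for each $D\in\E(R)$, a list $\HH(D)$ of $|R|$ nonzero vectors $\bh$ of nonnegative integers indexed by the colors, with marks $\eps(\bh)\in\{0,1\}$. If $P=R(\bp)$ has $n$ elements and all elements of color $c$ have the same mass $m_c$, then
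\begin{equation}\label{eq:frame}
e_q^{\maj}(P,\omega)=[n]_q!\,K_{\bp}(q)\sum_{D\in\E(R)}\ \prod_{\bh\in\HH(D)}\frac{q^{\eps(\bh)\,m\cdot\bh}}{[m\cdot\bh]_q}.
\end{equation}
An element of $\E(R)$ consists of an excited diagram for each block and a lattice path in a rectangle for each gluing.
\end{theorem}

This applies to every poset whose Hasse diagram is a tree, with every labeling (Corollary~\ref{cor:tree}). It also applies to every mobile of \cite{GGMM}. For an anchored mobile it becomes a sum over lattice paths in three dimensions (Corollary~\ref{cor:anchor}).

\subsection{Paper outline}
Section~\ref{sec:background} collects the results that we quote, and Section~\ref{sec:mass} replaces hanging posets by masses. Theorems~\ref{thm:skew}, \ref{thm:hard} and \ref{thm:frame} are proved in Sections~\ref{sec:skew}, \ref{sec:hard} and \ref{sec:glue}. Section~\ref{sec:app} treats trees and anchored mobiles, and Section~\ref{sec:final} has closing remarks.

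\section{Background and Preliminaries}\label{sec:background}

\subsection{Labeled posets and $P$-partitions}
Let $\NN=\{0,1,\dots\}$. We write $\one_S$ for the indicator vector of $S$, and $m(S)=\sum_{v\in S}m_v$. Ideals are lower order ideals.

A \emph{$(P,\omega)$-partition} is a map $f:P\to\NN$ with $f(s)\ge f(t)$ for every cover $s\lessdot t$, the inequality being strict if $\omega(s)>\omega(t)$. The set $\A(P,\omega)$ of these maps depends only on which covers are strict, and we do not distinguish labelings with the same strict covers. A labeling is \emph{natural} if no cover is strict.

Let $|P|=n$. By Stanley's fundamental lemma \cite[\S3.15]{Sta}, the elements of $\A(P,\omega)$ are obtained exactly once each as follows. Choose a linear extension $v_1,\dots,v_n$, put $I_k=\{v_1,\dots,v_k\}$, and take
\begin{equation}\label{eq:fund}
f=\sum_{k=1}^n n_k\one_{I_k},\qquad n_k\in\NN,\quad n_k\ge1\text{ if $k<n$ and }\omega(v_k)>\omega(v_{k+1}).
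\end{equation}
In particular, with $|f|=\sum_vf(v)$,
\begin{equation}\label{eq:stanley}
\frac{e_q^{\maj}(P,\omega)}{[n]_q!}=(1-q)^n\sum_{f\in\A(P,\omega)}q^{|f|}.
\end{equation}

\subsection{Excited diagrams and broken diagonals}
Skew shapes are nonempty, and connected ones are written without empty rows or columns. The cell $(i,j)$ has \emph{content} $j-i$. We order cells by $(i,j)\le(i',j')$ if $i\ge i'$ and $j\ge j'$. In the \emph{reversed Schur labeling} the strict covers are the vertical ones. Thus $\A([\lambda/\mu],\omega)$ is the set of semistandard tableaux of shape $\lambda/\mu$ with entries in $\NN$.

If $(i,j)\in D\subseteq[\lambda]$ and the cells $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$ lie in $[\lambda]\setminus D$, an \emph{excited move} replaces $(i,j)$ by $(i+1,j+1)$. The set $\E(\lambda/\mu)$ consists of the diagrams reachable from $[\mu]$. The set $\Br([\mu])$ consists of the cells of $\lambda/\mu$ with content $\mu_t-t$ for some $t\ge1$, and the move above replaces $(i+1,j+1)\in\Br(D)$ by $(i+1,j)$.

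For a border strip, the complements of the excited diagrams are the north-east paths in $[\lambda]$ from $(\lambda_1',1)$ to $(1,\lambda_1)$ \cite[\S3]{MPP2}. Here $\Br(D)$ is the set of cells that the path leaves by a north step, since this holds for $D=[\mu]$ and is preserved by each move.

\subsection{The Hillman--Grassl correspondence}
Let $T:[\lambda]\to\NN$ be nonzero and weakly increasing in rows and columns. One \emph{round} of the Hillman--Grassl algorithm \cite{HG} traces a path from the bottom cell of the leftmost nonzero column. The path steps north if the entry there equals the current one. Otherwise it steps east, or stops if it is at the end of its row. Then $1$ is subtracted from every entry on the path. These entries are positive, and the new array is again weakly increasing in rows and columns.

A round \emph{belongs to} $(i,j)$ if its path starts in column $j$ and ends in row $i$. We run rounds until the array is zero, and let $\Phi(T)_u$ be the number of rounds that belong to $u$. A tableau of shape $\lambda/\mu$ is first padded with zeros on $[\mu]$. Then the path of a round belonging to $u$ lies in $\Pi(u)$.

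For $D\in\E(\lambda/\mu)$, let $\A_D^*$ be the set of arrays $[\lambda]\to\NN$ that vanish on $D$ and are positive on $\Br(D)$.

\begin{theorem}[{Morales--Pak--Panova \cite[Theorem 7.7]{MPP1}}]\label{thm:HG}
The map $\Phi$ is a bijection from the semistandard tableaux of shape $\lambda/\mu$ with entries in $\NN$ onto $\bigcup_{D\in\E(\lambda/\mu)}\A_D^*$.
\end{theorem}

The union is disjoint. Indeed $|T|=h\cdot\Phi(T)$, so by Theorem~\ref{thm:NHLF} summing $q^{h\cdot A}$ over the union gives the same result as summing over each $\A_D^*$ separately. Let $U\supseteq[\lambda/\mu]$ be the set of cells of $\lambda$ that lie outside some excited diagram. Each $u\in U$ has $\Phi(T)_u>0$ for some $T$, so $\Pi(u)\ne\emptyset$.

\subsection{$d$-complete posets}
We refer to \cite[\S2]{NO} for the definition and list what we use. A \emph{$d_k$-interval} consists of two incomparable \emph{sides}, a chain of $k-2$ elements below them, and a chain of $k-2$ elements above them called the \emph{neck}. In a $d$-complete poset $Q$, the top of such an interval covers no element outside it. The \emph{top tree} of a connected $Q$ consists of the $y$ for which $\{v:v\ge y\}$ is a chain. Such a $y$ is \emph{acyclic} if it lies in no neck.

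In the $d$-complete coloring of $Q$, the elements of the top tree have distinct colors and every color class is a chain. Two consecutive elements of a class are the ends of a $d_k$-interval \cite[\S3]{Ste}. The \emph{trace} $\tr f$ of a function on a colored poset is the vector of its sums over the color classes. If $v$ is the top of a $d_k$-interval $[w,v]$ with sides $s,t$, put $\bh(v)=\bh(s)+\bh(t)-\bh(w)$. Otherwise put $\bh(v)=\tr\one_{\{u\,:\,u\le v\}}$. The vector $\bh(v)$ is nonzero and nonnegative, and its entries add up to the hook-length $h_Q(v)$.

\begin{theorem}[{Naruse--Okada \cite[Theorem 1.2]{NO}}]\label{thm:NO}
Let $F$ be an order filter of a $d$-complete poset $Q$, and let $\omega$ be natural. Then
\[
\sum_{f\in\A(Q\setminus F,\omega)}z^{\tr f}=\sum_{D}\ \prod_{v\in B(D)}z^{\bh(v)}\prod_{v\in Q\setminus D}\frac1{1-z^{\bh(v)}}.
\]
Here $D$ runs over the excited diagrams of $F$, which are subsets of $Q$ of size $|F|$, and $B(D)\subseteq Q\setminus D$ is the set of excited peaks. For $F=\emptyset$ the only term has $D=B(D)=\emptyset$.
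\end{theorem}

The posets $Q\setminus F$ are called \emph{skew $d$-complete}. For $Q=[\lambda]$ the colors are the contents, and $\bh(i,j)$ is the indicator vector of the interval $[j-\lambda_j',\lambda_i-i]$.

\section{$P$-partitions with masses}\label{sec:mass}

Apart from the factor $K_{\bp}$, only the sizes of the hanging posets matter.

\begin{lemma}\label{lem:mass}
If $P=R(\bp)$ has $n$ elements and $0<q<1$, then
\[
\frac{e_q^{\maj}(P,\omega)}{[n]_q!\,K_{\bp}(q)}=(1-q)^{|R|}\sum_{f\in\A(R,\omega)}q^{m\cdot f}.
\]
\end{lemma}

\begin{proof}
Fix $f\in\A(R,\omega)$. Its extensions to $P$ are chosen independently on the hanging posets. If $H$ hangs from $v$, an extension to $H$ is the constant $f(v)+\eps_H$ plus an arbitrary $(H,\omega)$-partition. Now apply \eqref{eq:stanley} to $P$ and to each $H$.
\end{proof}

For $q=1$ we use a rational function studied by Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR}. With $d=|R|$, let
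\begin{equation}\label{eq:Z}
Z_R(m):=\sum_{v_1,\dots,v_d}\ \prod_{k=1}^d\frac1{m_{v_1}+\dots+m_{v_k}},
\end{equation}
summed over the linear extensions of $R$. Let $C(R)$ be the cone of order-reversing maps $R\to\mathbb R_{\ge0}$. Cutting it into the cones $x_{v_1}\ge\dots\ge x_{v_d}\ge0$ shows that
\begin{equation}\label{eq:integral}
Z_R(m)=\int_{C(R)}e^{-m\cdot x}\,dx\qquad\text{if $m(I)>0$ for all nonempty ideals $I$.}
\end{equation}
Suppose that all hanging posets are single elements. Applying \eqref{eq:integral} to $R(\bp)$ with all masses $1$ and integrating out the hanging elements gives
\begin{equation}\label{eq:leaves}
e(R(\bp))=n!\,Z_R(m).
\end{equation}

\section{A major index formula for general skew shapes}\label{sec:skew}

We begin with a balanced and an unbalanced example of Theorem~\ref{thm:skew}.

\begin{example}
Let $\lambda/\mu=(3,3)/(1)$, and hang one element with $\eps_H=0$ from each of $(1,2)$ and $(2,3)$. By \eqref{eq:balanced},
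\[
e_q^{\maj}(P,\omega)=\frac{[7]_q!}{[2]_q[3]_q[4]_q^2}\left(\frac{q^3}{[3]_q}+\frac{q^4}{[5]_q}\right).
\]
Thus $e(P)=28$, whereas the hook-lengths $h'$ give $21$.

Now take the shape $(2,2)$, and hang one element from each cell of the second row. The bounds from $h^\pm$ are $6\le e(P)\le 15/2$, and in fact $e(P)=7$. Since $7$ does not divide $6!$, no integer hook-lengths give the right answer here.
\end{example}

The proof needs two lemmas. Throughout this section $d=|\lambda/\mu|$, and
\[
W(q):=\frac{e_q^{\maj}(P,\omega)}{[n]_q!\,K_{\bp}(q)}.
\]
The first lemma says that the Hillman--Grassl algorithm uses every path often.

\begin{lemma}\label{lem:often}
Let $u\in U$ and $\gamma\in\Pi(u)$. For every integer $M\ge d$ there are at least $\binom{M+1}{d}$ semistandard tableaux of shape $\lambda/\mu$, with entries at most $(2(d+1)^2+5)M$, for which at least $M$ rounds have path $\gamma$.
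\end{lemma}

\begin{lemma}\label{lem:compare}
Let $q\in(0,1]$ and $g:U\to\mathbb Z_{>0}$. If $g(u)\ge m(\gamma)$ for all $u\in U$ and $\gamma\in\Pi(u)$, then $N_q(g)\le W(q)$. If $g(u)\le m(\gamma)$ for all such pairs, then $N_q(g)\ge W(q)$. In both cases, equality holds if and only if $g(u)=m(\gamma)$ for all such pairs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Let $u=(i,j)$. A path $\gamma\in\Pi(u)$ has one cell of each content in $[j-\lambda_j',\lambda_i-i]$, and all of its $h(u)$ cells lie weakly southeast of $u$. So $h'(u)-m(\gamma)$ is the total load of the cells weakly southeast of $u$ that are not on $\gamma$. In particular $h'\ge h^+$. Since $N_q(g)$ decreases as the values of $g$ increase, the first inequality follows. Lemma~\ref{lem:compare} gives the other two.

Suppose that $t$ and $t'=t+(1,1)$ both lie in $\lambda/\mu$. The hook of $t$ is a path $\gamma_t\in\Pi(t)$. Replacing $t$ by $t'$ gives another path $\gamma_t'\in\Pi(t)$.

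(a) If the loads are balanced, all paths in $\Pi(u)$ have the mass stated in \eqref{eq:balanced}. If they are not, then $m_t\ne m_{t'}$ for some such pair of cells, so $m(\gamma_t)\ne m(\gamma_t')$. The claim follows from Lemma~\ref{lem:compare}.

(b) A solitary cell weakly southeast of $u$ has its content in $[j-\lambda_j',\lambda_i-i]$, so it lies on every path of $\Pi(u)$. Hence if all loaded cells are solitary, then $h'(u)=m(\gamma)$ always holds. A loaded cell that is not solitary equals $t$ or $t'$ for some pair as above. One of $\gamma_t,\gamma_t'$ misses it, and so has mass less than $h'(t)$. Apply Lemma~\ref{lem:compare} with $g=h'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:often}}
Let $u=(i,j)$, $C=(d+1)^2$ and $L=C+2$. Let $S$ be the set of cells of $[\lambda]\setminus\gamma$ that lie weakly southeast of a cell of $\gamma$. Two comparable cells of $\gamma$ share a row or a column, and the cells between them lie on $\gamma$. It follows that $S$ and $\gamma\cup S$ are both ideals of $[\lambda/\mu]$. It also follows that the cell directly north of $x\in\gamma$ either is the successor of $x$ on $\gamma$ or lies outside $\gamma\cup S$.

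Let $T_0$ be a semistandard tableau with entries in $\{0,\dots,M\}$. There are at least $\binom{M+1}d$ of these, as one sees by filling in distinct values in the order of a fixed standard tableau. The tableau
\[
T=T_0+LM(\one_\gamma+2\cdot\one_S)
\]
is semistandard and satisfies the bound on the entries. We show that at least $M$ of its first $CM$ rounds have path $\gamma$. During these rounds:
\begin{itemize}
\item the entries outside $\gamma\cup S$ are at most $M$;
\item the entries on $\gamma$ lie between $2M$ and $(L+1)M$;
\item the entries on $S$ are at least $(2L-C)M=(L+2)M$.
\end{itemize}

For the current array $T$, let $\Delta\ge0$ be the sum of $T(x)-T(y)$ over the north steps $x\to y$ of $\gamma$. Initially $\Delta\le dM$. The rounds that start to the left of column $j$ come first. Each lowers an entry outside $\gamma\cup S$, so there are at most $dM$ of them. Each raises $\Delta$ by at most $d$, so afterwards $\Delta\le(d^2+d)M$.

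Each of the remaining rounds among the first $CM$ starts at the first cell of $\gamma$. Its path cannot step north from $\gamma$ to a cell outside $\gamma\cup S$, because the entry there is smaller. So either the path equals $\gamma$, and $\Delta$ does not change, or it follows $\gamma$ up to a cell $x$ and fails to take a north step $x\to y$ of $\gamma$. In the second case it stops at $x$ or moves east into $S$. It cannot return to $\gamma$, since entries weakly increase along the path. The cells of $\gamma$ that are lowered are then exactly those up to $x$, and $\Delta$ drops by $1$.

The second case therefore occurs at most $(d^2+d)M$ times. In all, at most $(d^2+2d)M=(C-1)M$ of the first $CM$ rounds have a path other than $\gamma$. \qed

\subsection{Proof of Lemma~\ref{lem:compare}}
For $q<1$, Lemma~\ref{lem:mass} and Theorem~\ref{thm:HG} give
\begin{equation}\label{eq:difference}
W(q)-N_q(g)=(1-q)^d\sum_T\left(q^{m\cdot T}-q^{g\cdot\Phi(T)}\right),
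\end{equation}
summed over semistandard tableaux. Each $T$ is the sum of the indicator vectors of the paths of its rounds. Hence $g\cdot\Phi(T)-m\cdot T$ is the sum of $g(u)-m(\gamma)$ over the rounds, where the round belongs to $u$ and has path $\gamma$. Under either hypothesis all terms of \eqref{eq:difference} have the same weak sign, and they all vanish if $g(u)=m(\gamma)$ always holds. This proves the inequalities and the sufficiency of the condition. Both extend to $q=1$ by continuity.

Suppose that $g(u)\ne m(\gamma)$ for some pair. The tableaux of Lemma~\ref{lem:often} satisfy $|g\cdot\Phi(T)-m\cdot T|\ge M$ and $m\cdot T\le\kappa M$, where $\kappa$ does not depend on $M$. Thus, for all $q\in(0,1)$ and $M\ge d$,
\[
|W(q)-N_q(g)|\ \ge\ (1-q)^d\binom{M+1}{d}q^{\kappa M}(1-q^M)\ >\ 0.
\]
Taking $q=e^{-1/M}$ and letting $M\to\infty$ gives $|W(1)-N_1(g)|\ge e^{-\kappa}(1-e^{-1})/d!>0$. \qed

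\section{Obstructions for unbalanced loads}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. By \eqref{eq:leaves}, both parts are statements about $Z_R$.

\subsection{Counting poles}
The denominator of $Z_R$ is described in \cite{BFLR}. We include the short argument that we need.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $R=[\lambda/\mu]$, and let $J$ be a nonempty connected ideal. Put
\[
m^J=\one_{R\setminus J}+\sum_{s\lessdot t\text{ in }J}(\one_s-\one_t).
\]
For an ideal $I$, the number $m^J(I)$ is $|I\setminus J|$ plus the number of covers in $J$ with exactly one end in $I$. So $m^J(J)=0$, and $m^J(I)>0$ for every other nonempty ideal. By \eqref{eq:Z}, $Z_R(m^J+\tau\one_R)\to+\infty$ as $\tau\to0^+$. Hence the linear form $m(J)$ divides the reduced denominator of $Z_R$.

The $|\lambda|$ rim hooks of $\lambda$ are distinct connected ideals of $R$. The ideal generated by the northwest cell of a $2\times2$ square is one more. So the denominator of $Z_R$ has degree greater than $|\lambda|$. The proposed formula would be an identity of rational functions, and would make this denominator divide $\prod_{u\in[\lambda]}g(u)$. This is a contradiction.
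\end{proof}

\subsection{The reduction}
Counting the Eulerian orientations of a planar $4$-regular graph is $\#P$-hard, by Guo and Williams \cite{GW}. Subdividing edges does not change this number. Moreover, a planar graph of maximum degree $4$ has a subdivision that is a subgraph of a square grid of polynomial size, and it can be found in polynomial time \cite{TT}. So it suffices to count the Eulerian orientations of a subgraph $\Gamma$ of the grid on $\{0,\dots,k\}^2$.

Let $R$ be the square diagram of side $7k+5$. We describe the cell $(i,j)$ by the pair $\langle r,c\rangle=\langle i+j,j-i\rangle$. Then $\langle r,c\rangle$ covers the cells $\langle r+1,c\pm1\rangle$. For a vertex $v=(v_1,v_2)$ of $\Gamma$, put
\[
r_v=6(k+1)+3(v_1+v_2),\qquad c_v=5(v_2-v_1).
\]
The \emph{brick} $B_v$ consists of the cells with $r\in\{r_v,r_v+1\}$ and $|c-c_v|\le4$. The bricks lie in $R$ and are disjoint, and each induces a path on nine cells in the Hasse diagram.

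An edge of $\Gamma$ joins a vertex $v$, its \emph{upper end}, to $w=v+(0,1)$ or $w=v+(1,0)$. Its \emph{switch} is the cell $\langle r_v+2,c_v+2\rangle$ in the first case and $\langle r_v+2,c_v-2\rangle$ in the second. Both cells covering the switch lie in $B_v$, and both cells covered by it lie in $B_w$.

Contract each brick to a point in the directed Hasse diagram of $R$. This creates no directed cycle. Indeed, every brick lies in a strip $r\in\{3t,3t+1\}$, and all arcs change $r$ in the same direction, so a cycle would stay in one strip. But a strip induces a forest, and it remains a forest after the contraction. We thus obtain a poset $\bar R$. Let $Q$ be the subposet of $\bar R$ obtained by deleting the switches.

An \emph{oracle for} a poset $S$ returns $Z_S(m)$ for any vector $m$ of positive integers written in unary. We use three lemmas. The first is the interpolation method that goes back to Valiant \cite{Val}.

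\begin{lemma}\label{lem:interpolate}
Let $a\in\mathbb Z^S$ and $b\in\NN^S$, with $a_v>0$ whenever $b_v=0$. Given an oracle for $S$, the rational function $s\mapsto Z_S(a+sb)$ can be computed in time polynomial in $L=\sum_v(|a_v|+b_v)$.
\end{lemma}

\begin{lemma}\label{lem:contract}
An oracle for $\bar R$ can be simulated in polynomial time with an oracle for $R$.
\end{lemma}

\begin{lemma}\label{lem:orient}
For $\theta\in\NN^{V(\Gamma)}$, let $O(\theta)$ be the number of orientations of $\Gamma$ with indegree vector $\theta$. Let $m^\theta(s)$ equal $1$ on the switches, $s-\theta_v$ on the brick $B_v$, and $s$ on the other elements of $\bar R$. Then
\[
\lim_{s\to0}s^{|Q|}Z_{\bar R}\bigl(m^\theta(s)\bigr)=\pm\,\frac{e(Q)}{|Q|!}\,O(\theta).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
The problem is clearly in $\#P$. By \eqref{eq:leaves}, a subroutine that solves it gives an oracle for $R$. By Lemmas~\ref{lem:contract} and \ref{lem:interpolate}, we can then compute the limit in Lemma~\ref{lem:orient} in polynomial time whenever all $\theta_v\le4$.

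We do this twice. First take $\theta_v=\deg(v)/2$, so that $O(\theta)$ counts Eulerian orientations. Then take the indegree vector $\theta^0$ of the orientation in which every edge points to its upper end. This orientation is acyclic, and two orientations with equal indegrees differ on a union of directed cycles, so $O(\theta^0)=1$. The absolute value of the quotient of the two limits is the number of Eulerian orientations of $\Gamma$.

Finally, the Hasse diagram of a square is planar, and it stays planar when each hanging element is drawn just below its cell.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:interpolate}}
Note that $|S|\le L$, and that $a+sb$ is positive for $s>L$. So each term of \eqref{eq:Z} is the reciprocal of a product of $|S|$ nonzero polynomials $\alpha+\beta s$, with integers $|\alpha|\le L$ and $0\le\beta\le L$. Let $F(s)$ be the product of the $|S|$-th powers of all such polynomials. Then $F(s)Z_S(a+sb)$ is a polynomial of degree at most $\deg F=O(L^3)$. We recover it from its values at $s=L+1,\dots,L+1+\deg F$. By \eqref{eq:leaves}, these values have polynomially many bits. \qed

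\subsection{Proof of Lemma~\ref{lem:contract}}
Let $m$ be a vector of positive integers on $\bar R$. Define $b$ on $R$ by $b_u=m_B$ if $u$ lies in a brick $B$, and $b_u=9m_u$ otherwise. Let $a=\sum(\one_u-\one_{u'})$, summed over the covers $u\lessdot u'$ inside bricks. By Lemma~\ref{lem:interpolate} it is enough to prove that
\begin{equation}\label{eq:contract}
\lim_{s\to0^+}s^{|\bar R|}Z_R(a+sb)=Z_{\bar R}(9m)=9^{-|\bar R|}Z_{\bar R}(m).
\end{equation}
Since $a(I)\ge0$ for all ideals $I$, we may use \eqref{eq:integral}.

Represent each element of $\bar R$ by one of its cells $u$, and put $y_u=sx_u$. For each cover $u\lessdot u'$ inside a brick put $\delta_{uu'}=x_u-x_{u'}$. As bricks are paths, $(y,\delta)$ is a system of coordinates, and $s^{|\bar R|}dx=dy\,d\delta$. On $C(R)$ we have $y,\delta\ge0$, $a\cdot x=\sum\delta_{uu'}$ and $sb\cdot x\ge\sum y_u$. So the integrand is bounded by the integrable function $\exp(-\sum y_u-\sum\delta_{uu'})$.

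Fix $\delta\ge0$ and a vector $y$ with distinct positive entries. As $s\to0^+$, the vector $sx$ tends to the pullback of $y$ to $R$. Hence $sb\cdot x\to9m\cdot y$, and for small $s$ we have $x\in C(R)$ if and only if $y\in C(\bar R)$. Dominated convergence gives \eqref{eq:contract}, since each $\delta_{uu'}$ contributes a factor $1$. \qed

\subsection{Proof of Lemma~\ref{lem:orient}}
Give the switches mass $1$, and give $Q$ positive masses $m$. In the integral over $C(\bar R)$, the coordinate of the switch of an edge $vw$ with upper end $v$ ranges over $[x_{B_v},x_{B_w}]$, and the coordinates in $Q$ range over $C(Q)$. Integrating out this switch gives the factor $e^{-x_{B_v}}-e^{-x_{B_w}}$. Expand the product of these factors, regarding the chosen end of each edge as its head. We get
\[
Z_{\bar R}(m,1)=\sum_{\mathcal O}(-1)^{\ell(\mathcal O)}Z_Q(m+\mathrm{in}_{\mathcal O}).
\]
Here $\mathcal O$ runs over the orientations of $\Gamma$, the indegree vector $\mathrm{in}_{\mathcal O}$ is supported on the bricks, and $\ell(\mathcal O)$ counts the edges that point away from their upper end. This is an identity of rational functions, and we may substitute $m=s\one_Q-\theta$.

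For any vector $b$, a term of $s^{|Q|}Z_Q(s\one_Q+b)$ has the form $\prod_{t=1}^{|Q|}s/(ts+b(I_t))$, where $I_t$ consists of the first $t$ elements of a linear extension. As $s\to0$, it tends to $1/|Q|!$ if all $b(I_t)$ vanish, that is, if $b=0$. Otherwise it tends to $0$. So only the orientations with $\mathrm{in}_{\mathcal O}=\theta$ survive, and each contributes $\pm e(Q)/|Q|!$. Their signs agree, because $\sum_v(v_1+v_2)\,\mathrm{in}_{\mathcal O}(v)-\ell(\mathcal O)$ does not depend on $\mathcal O$. \qed

\section{Gluing hook formulas}\label{sec:glue}

In this section we prove Theorem~\ref{thm:frame}. For a colored labeled poset $R$, let $G_R(z)=\sum_{f\in\A(R,\omega)}z^{\tr f}$.

\begin{definition}\label{def:expansion}
A \emph{hook expansion} of $R$ is an identity
\begin{equation}\label{eq:expansion}
G_R(z)=\sum_{D\in\E(R)}\ \prod_{\bh\in\HH(D)}\frac{z^{\eps(\bh)\bh}}{1-z^{\bh}},
\end{equation}
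where $\E(R)$ is finite and each $\HH(D)$ is a list of $|R|$ nonzero vectors of nonnegative integers, called \emph{hooks}. Each entry of a list has a mark $\eps(\bh)\in\{0,1\}$, and is \emph{broken} if the mark is $1$. An element $x$ is a \emph{joint} if it is alone in its color class and the coordinate $\bh_x$ of that color is at most $1$ for every hook. We say that $\bh$ \emph{contains} $x$ if $\bh_x=1$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Every block has a hook expansion indexed by its excited diagrams. Solitary cells of a skew shape are joints. An acyclic element $y$ of a connected $d$-complete poset is a joint, and $\bh(v)$ contains $y$ if and only if $v\ge y$.
\end{lemma}

\begin{lemma}\label{lem:unbroken}
If $x$ is a joint, every list $\HH(D)$ has an unbroken hook that contains $x$.
\end{lemma}

We now describe the construction. Let $R_1$ and $R_2$ have hook expansions, and let $R$ be obtained by identifying a joint of each into one element $x$. The covers of $R$, weak or strict, are those of $R_1$ and $R_2$, and only the color of $x$ is shared.

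Fix $D_1\in\E(R_1)$ and $D_2\in\E(R_2)$. List the hooks of $D_1$ that contain $x$ as $\alpha_1,\dots,\alpha_a$, and those of $D_2$ as $\beta_1,\dots,\beta_b$. We fix any orders in which $\alpha_a$ and $\beta_b$ are unbroken, which is possible by Lemma~\ref{lem:unbroken}. Define letters
\[
X_i=(-1)^{\eps(\alpha_i)}\,i\quad(1\le i<a),\qquad Y_j=(-1)^{\eps(\beta_j)}(a+j)\quad(1\le j<b).
\]
Let $\pi$ be a lattice path from $(1,1)$ to $(a,b)$ in which each step raises one coordinate by $1$. Its \emph{word} $w_0w_1\cdots w_{a+b-1}$ has $w_0=0$ and $w_{a+b-1}=\infty$. In between, $w_k=X_i$ if the $k$-th step raises the first coordinate from $i$, and $w_k=Y_j$ if it raises the second coordinate from $j$.

Let $\E(R)$ be the set of triples $(D_1,D_2,\pi)$. The hooks of such a triple are:
\begin{itemize}
\item the hooks of $D_1$ and $D_2$ that do not contain $x$, with their marks;
\item for the $k$-th point $(i,j)$ of $\pi$, where $1\le k\le a+b-1$, the hook $\alpha_i+\beta_j-\one_x$, which is broken if and only if $w_{k-1}>w_k$.
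\end{itemize}

\begin{lemma}\label{lem:glue}
These data form a hook expansion of $R$. Every joint of $R_1$ or $R_2$ is a joint of $R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
By Lemmas~\ref{lem:blocks} and \ref{lem:glue} and induction, every frame has a hook expansion. Since the masses are constant on color classes, the substitution $z_c=q^{m_c}$ turns $G_R(z)$ into $\sum_fq^{m\cdot f}$. Now \eqref{eq:frame} follows from \eqref{eq:expansion} and Lemma~\ref{lem:mass}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:blocks}}
For natural labelings the expansion is Theorem~\ref{thm:NO}. For the reversed Schur labeling, every path in $\Pi(u)$ has trace $\bh(u)$. So $\tr T=\sum_u\Phi(T)_u\,\bh(u)$, and Theorem~\ref{thm:HG} gives an expansion with hooks $\bh(u)$ for $u\in[\lambda]\setminus D$, broken on $\Br(D)$. The hooks of a skew shape have entries $0$ and $1$, so solitary cells are joints.

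Let $y$ be acyclic. The elements above $y$ lie in the top tree, so they have other colors. If an element below $y$ had its color, then $y$ would be the top of a $d_k$-interval. So $y$ is alone in its class.

We prove by induction on $v$ that $\bh(v)_y$ is $1$ if $v\ge y$ and $0$ otherwise. This is clear unless $v$ is the top of a $d_k$-interval $[w,v]$, with sides $s$ and $t$. The elements above $y$ form a chain, so $w\not\ge y$ and at most one side is $\ge y$. By induction, $\bh(v)_y$ is $1$ if a side is $\ge y$, and is $0$ otherwise. It remains to see that $v\ge y$ forces a side to be $\ge y$. Each neck element is the top of a $d_l$-interval inside $[w,v]$, so it covers only the next neck element or the two sides. As $y$ is not in the neck, a saturated chain from $v$ down to $y$ passes through a side. \qed

\subsection{Proof of Lemma~\ref{lem:unbroken}}
The argument is that of Stanley's reciprocity theorem. In any hook expansion, replacing every $z_c$ by $1/z_c$ and multiplying by $(-1)^{|R|}$ replaces every mark $\eps$ by $1-\eps$. One hook expansion comes from \eqref{eq:fund}, and in it the hook $\tr\one_R$ occurs unbroken in every term. So the power series of the rational function $(-1)^{|R|}G_R(1/z)$ is divisible by $z_x$. The terms of \eqref{eq:expansion} with their marks exchanged have nonnegative coefficients and add up to this series. Hence each of their numerators is divisible by $z_x$, which is the claim. \qed

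\subsection{Proof of Lemma~\ref{lem:glue}}
Each triple has $(|R_1|-a)+(|R_2|-b)+(a+b-1)=|R|$ hooks. The vector $\alpha_i+\beta_j-\one_x$ restricts to $\alpha_i$ on the colors of $R_1$ and to $\beta_j$ on those of $R_2$. So it is nonzero and nonnegative, and joints remain joints.

A partition of $R$ is a pair of partitions of $R_1$ and $R_2$ that agree at $x$. Hence $G_R$ is a sum over the pairs $(D_1,D_2)$. In each summand the hooks that do not contain $x$ factor out, and what is left is
\begin{equation}\label{eq:hadamard}
\sum_{r,s}z^{\sum_ir_i\alpha_i+\sum_js_j\beta_j-|r|\one_x},
\end{equation}
over integer vectors with $r_i\ge\eps(\alpha_i)$, $s_j\ge\eps(\beta_j)$ and equal sums $|r|=|s|$. We split this sum by the sorting argument behind \eqref{eq:fund}. Geometrically, this is the staircase triangulation of a product of two simplices.

Put $X_0=Y_0=0$ and $X_a=Y_b=\infty$. By the choice of letters, $X_{i-1}>X_i$ exactly when $\alpha_i$ is broken, and $Y_{j-1}>Y_j$ exactly when $\beta_j$ is broken. Given integer vectors $r,s$ with equal sums, give $X_i$ the position $r_1+\dots+r_i$ and $Y_j$ the position $s_1+\dots+s_j$. This identifies such pairs with the assignments of integer positions to the $a+b$ distinct letters in which the letter $0$ has position $0$.

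Sort the letters by position, breaking ties by increasing value. Then $r_i\ge\eps(\alpha_i)$ says exactly that $X_{i-1}$ comes before $X_i$, and likewise for $s_j$. So $(r,s)$ occurs in \eqref{eq:hadamard} if and only if the sorted word is the word of a path $\pi$.

Fix $\pi$, and let $n_k$ be the position of $w_k$ minus that of $w_{k-1}$. The sorted word is $w$ if and only if all $n_k\ge0$, with $n_k\ge1$ whenever $w_{k-1}>w_k$. If $(i_k,j_k)$ is the $k$-th point of $\pi$, then $r_i=\sum_{i_k=i}n_k$ and $s_j=\sum_{j_k=j}n_k$. The exponent in \eqref{eq:hadamard} is therefore $\sum_kn_k(\alpha_{i_k}+\beta_{j_k}-\one_x)$. Summing over the $n_k$ gives the factors attached to the points of $\pi$. \qed

\section{Application: tree posets and anchored mobiles}\label{sec:app}

\subsection{Tree posets}
Here every element has its own color, so there is no condition on the loads.

\begin{corollary}\label{cor:tree}
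Let $R$ be a poset whose Hasse diagram is a tree, with any labeling. Then \eqref{eq:frame} holds for all $\bp$, with hooks that are indicator vectors of connected ideals. No hook expansion of $R$ with distinct colors has fewer terms.
\end{corollary}

\begin{proof}
The case $|R|=1$ is trivial. A weak cover is the block $(2)$, and a strict cover is the block $(1,1)$. Both cells are joints in each case, so we can glue $R$ from its edges and apply Theorem~\ref{thm:frame}.

Let $\chi_v$ be $1$ minus the number of elements covered by $v$. For an ideal $I$, the sum $\chi(I)$ counts vertices minus edges, so it is the number of components of $I$. In any hook expansion with distinct colors, a hook $\bh$ is order-reversing, because $f+k\bh\in\A(R,\omega)$ for some $f$ and all $k\in\NN$. So $\bh$ is a sum of indicator vectors of nonempty ideals. Hence $\chi\cdot\bh\ge1$, with equality exactly when $\bh$ is the indicator vector of a connected ideal.

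Our hooks satisfy $\chi\cdot\bh=1$. This holds for a single edge. It is preserved by gluing, since $\chi\cdot\bh$ is the sum of the corresponding quantities for the restrictions of $\bh$ to $R_1$ and $R_2$, minus $\bh_x$.

Finally, put $z_v=e^{-tm_v}$ in \eqref{eq:expansion}, multiply by $t^{|R|}$ and let $t\to0$. This shows that the rational function $\sum_D\prod_{\bh}(m\cdot\bh)^{-1}$ is the same for all hook expansions. Its value at $m=\chi$ equals the number of terms of our expansion, and is at most the number of terms of any other.
\end{proof}

\subsection{Anchored mobiles}
Let $\lambda/\mu$ be a border strip with a cell $x$, and let $y$ be an acyclic element of a connected $d$-complete poset $Q$. Let $P$ be obtained from $P_{\lambda/\mu}(\bp)$ and $Q$ by letting $y$ cover $x$. Every mobile of \cite{GGMM} that is not free-standing has this form. The strip together with the edge $xy$ is a tree, so Theorem~\ref{thm:frame} applies to every labeling that is natural on $Q$. We work out the case of Park's labeling.

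Let $y=y_1<\dots<y_t$ be the elements of $Q$ weakly above $y$. Put $\eta_0=0$ and $\eta_k=h_Q(y_k)$. Let $\Lambda$ be the set of cells of $\lambda$ weakly northwest of $x$, and define
\[
h(i,j,k)=\begin{cases}h'(i,j)+\eta_k&\text{if }(i,j)\in\Lambda,\\ h'(i,j)&\text{otherwise.}\end{cases}
\]
A \emph{lifted path} runs in $[\lambda]\times\{0,\dots,t\}$ from $(\lambda_1',1,0)$ to $(1,\lambda_1,t)$. It has north steps, east steps and \emph{up} steps $(0,0,1)$, and up steps are allowed only over $\Lambda$. Let $\Br(\gamma)$ be the set of points that $\gamma$ leaves by a north step, or enters by an east step and leaves by an up step.

\begin{corollary}\label{cor:anchor}
Let $\omega$ be reversed Schur on $\lambda/\mu$ and natural on $Q\cup\{x\}$, and let $n=|P|$. Then
\[
e_q^{\maj}(P,\omega)=\frac{[n]_q!\,K_{\bp}(q)}{\prod_{v\in Q,\ v\not\ge y}[h_Q(v)]_q}\ \sum_{\gamma}\ \prod_{u\in\Br(\gamma)}q^{h(u)}\prod_{u\in\gamma}\frac1{[h(u)]_q},
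\]
where $\gamma$ runs over the lifted paths.
\end{corollary}

\begin{proof}
Glue $R_1=Q\cup\{x\}$ to $R_2=[\lambda/\mu]$ at $x$. In a partition $f$ of $R_1$, the difference $f(x)-f(y)$ is an arbitrary element of $\NN$. So by Theorem~\ref{thm:NO} and Lemma~\ref{lem:blocks}, $R_1$ has a hook expansion with one term and no broken hooks. The hooks containing $x$ are $\alpha_1=\one_x$ and $\alpha_{k+1}=\bh(y_k)+\one_x$. The others are $\bh(v)$ for $v\not\ge y$.

A term for $R_2$ is a north-east path in $[\lambda]$. Its hooks containing $x$ are those of its cells in $\Lambda$. These cells form a segment of the path, which can only be entered by a north step and left by an east step. List their hooks as $\beta_1,\dots,\beta_b$ in the order of the path. Then $\beta_b$ is unbroken, as required.

Choosing $\pi$ amounts to inserting $t$ up steps into this segment. The hook at the resulting point $(i,j,k)$ has $m\cdot\bh=h'(i,j)+\eta_k$. In the word of $\pi$, the up steps carry the letters $1,\dots,t$ in order. The other steps carry letters whose absolute values are larger and increasing, negative for north steps and positive for east steps. So the descents occur exactly before a north step, and between an east step and a following up step. Outside the segment, the broken cells are still those left by a north step. This is the rule defining $\Br(\gamma)$, and the formula follows from Lemmas~\ref{lem:glue} and \ref{lem:mass}.
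\end{proof}

\begin{example}
Let $P$ consist of one element covered by three others. This mobile is not free-standing. Take $\lambda/\mu=(2,2)/(1)$, $x=(2,2)$ and $Q=\{y\}$. The six lifted paths give
\[
e_q^{\maj}(P,\omega)=[4]_q!\left(\frac{q+q^3}{[2]_q^2[3]_q}+\frac{q^2+q^4}{[2]_q^2[3]_q^2}+\frac{q^2+q^3}{[2]_q[3]_q^2[4]_q}\right)=q+2q^2+q^3+q^4+q^5.
\]
\end{example}

\section{Final remarks}\label{sec:final}

\subsection{Relation with $P$-forests}
Positive formulas with more hooks exist for every poset. F\'eray and Reiner \cite{FR} triangulate the cone $C(P)$ by cones indexed by $P$-forests, which writes $e(P)$ as a sum of hook products. For a tree poset their hooks are connected ideals, so their sum has as many terms as ours. For a skew shape it involves every connected ideal, whereas \eqref{eq:balanced} uses at most $|\lambda|$ hook-lengths. Theorem~\ref{thm:hard} says that this economy is lost for general loads.

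\subsection{Special unbalanced loads}
Theorem~\ref{thm:skew} decides when the hook-lengths $h'$ and $h^\pm$ are exact. It does not exclude other product formulas for particular loads. For the $2\times2$ square with masses $a,b$ in the first row and $c,d$ in the second,
\[
Z_R(m)=\frac{b+c+2d}{d\,(b+d)(c+d)(b+c+d)(a+b+c+d)}.
\]
The numerator cancels in the balanced case $a=d$, but also, up to a factor $2$, when $b=c$.

\subsection{Bounded loads and inversions}
Our reduction uses loads of polynomial size. We do not know whether the problem stays $\#P$-complete when at most one element hangs from each cell. We have also not extended the second result of \cite{Park}, which concerns the inversion statistic.

\end{document}
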